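\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Property}{Property}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\begin{document}
\title{The Sub-packetization Level of Optimal Access MDS Array Codes with Multiple Repair Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $(n,k)$ MDS array codes in which every node can be repaired with optimal access from any $k+\theta-1$ helper nodes, for all $\theta$ in a set $D=\{\delta_0<\cdots<\delta_{m-1}\}$. The best known high-rate codes, due to Liu, Li and Tang, have sub-packetization level $\delta^{\lceil n/\delta_0\rceil}$ for $\delta_0\le4$, where $\delta=\mathrm{lcm}(D)$. We give a generic method that builds such codes from set systems, together with lower bounds that also hold for nonlinear codes. For every $D$ and all $k>n/2$, the logarithm of the least sub-packetization level is shown to be $\Theta(\log\delta+\frac{n}{\delta_0}\log\delta_0)$, with absolute constants. All repair degrees can be supported at once with sub-packetization level $\delta\,4^{n+o(n)}$ in place of $\delta^{\lceil n/2\rceil}$. When each $\delta_z$ divides the next, we find the optimum in closed form, up to a factor depending only on $n-k$. For arbitrary $D$, the method is optimal up to such a factor among all codes in which a helper need not know the other helpers.
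\end{abstract}

\section{Introduction}
A distributed storage system has to keep a file available while its nodes fail and are replaced. Maximum distance separable (MDS) codes tolerate the largest number of failures for a given storage overhead. For these codes, a main concern is the amount of data that the surviving \textit{helper nodes} must read and send when a node is rebuilt.

Suppose that each node of an $(n,k)$ MDS array code stores $N$ symbols, where $N$ is the \textit{sub-packetization level}, and let $r=n-k$. Dimakis \textit{et al.} \cite{Dimakis} showed that a repair from $d=k+\theta-1$ helper nodes needs at least $dN/\theta$ symbols. The number $d$ is the \textit{repair degree}. A code has the \textit{$\theta$-optimal access property} if any node can be rebuilt by reading $N/\theta$ symbols from each of any $d$ other nodes. As the number of available nodes varies over time, one would like this to hold for all $\theta$ in a set
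$$D=\{\delta_0,\ldots,\delta_{m-1}\},\qquad 2\le\delta_0<\cdots<\delta_{m-1}\le r,\qquad m\ge2.$$
We then speak of the \textit{$D$-optimal access property}, and we write $\delta=\mathrm{lcm}(\delta_0,\ldots,\delta_{m-1})$.

The case of one repair degree is well understood. Sub-packetization level $\theta^{\lceil n/\theta\rceil}$ is achieved over fields of size linear in $n$ in \cite{YB2} for $\theta=r$, in \cite{VBK} for $\theta\le4$, and in \cite{LWHY} for all $\theta$. For linear codes it essentially matches the lower bounds of \cite{TWB,BVK}. These codes, like the recent bandwidth-optimal codes in \cite{LTS}, are designed for one value of $\theta$ at a time.

Much less is known for multiple repair degrees. Bandwidth-optimal codes of low rate were given in \cite{MMK}. At high rate, Ye and Barg \cite{YB1} obtained $N=\delta^n$. Liu, Li and Tang \cite{LLT} lowered this to $\delta^{\lceil n/\delta_0\rceil}$ for $\delta_0\le4$ and to $\mathrm{lcm}(4,\delta)^{\lceil n/4\rceil}$ for $\delta_0>4$. We call their code the LLT code. We know of no better construction, and of no exponential lower bound for array codes that uses more than one repair degree. For $D=\{2,\ldots,r\}$ with $r$ fixed and large, this leaves the optimum anywhere between about $2^{n/2}$ and about $e^{rn/2}$.

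In this paper, we reduce the problem to one about set systems and obtain the following results, which are stated in full in Theorems \ref{thm:simple} and \ref{thm:main}. Put $\delta_{-1}=1$ and
\begin{equation}\label{eq:beta}
\beta=\prod_{z=0}^{m-1}\left(\frac{\delta_z}{\delta_{z-1}}\right)^{1/\delta_z}.
\end{equation}
\begin{itemize}
\item For all $n$, $k$ and $D$, we construct codes whose sub-packetization level is smaller than that of the LLT code, by a factor exponential in $n$.
\item For every $D$ and all $k>n/2$, the least $N$ satisfies $\log N=\Theta(\log\delta+\frac n{\delta_0}\log\delta_0)$ with absolute constants. Thus $\delta$ is needed as a factor of $N$, but not in the base of the exponential. One can always take $N\le\delta\,4^{n+o(n)}$.
\item Every code, linear or not, has $N\ge\beta^{k-1}$. If $D$ is a \textit{divisor chain}, i.e., $\delta_0\mid\delta_1\mid\cdots\mid\delta_{m-1}$, we achieve $N\le\delta\beta^n$, and $N=\beta^n$ when $\delta\mid n$. In the repair model of \cite{LLT}, the latter value is exactly optimal once $n\ge\delta(r+1)$.
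\item For every $D$, if the symbols read at a helper do not depend on the other helpers, the least $N$ lies between $\lambda_D(k-1)$ and $\lambda_D(n)$ for a combinatorial function $\lambda_D$. The ratio of these two numbers is bounded in terms of $r$.
\end{itemize}
We do not find the growth rate of $\lambda_D$ in closed form when $D$ is not a divisor chain.

The paper proceeds as follows. Section II fixes the model and introduces access systems. Section III turns access systems into codes, and Section IV builds small access systems recursively. Section V proves the lower bounds and the main theorem. Section VI compares the new codes with the LLT code, and Section VII lists what remains open.

\section{Preliminaries}
In this section, we define the codes under study and the set systems that govern them. For integers $a<b$, let $[a:b)=\{a,\ldots,b-1\}$.

\subsection{MDS Array Codes and the Optimal Access Property}
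Let $\Sigma$ be a finite alphabet with at least two letters, and let $X$ be an index set of size $N$. An $(n,k)$ MDS array code is a set of words $(\mathbf f_0,\ldots,\mathbf f_{n-1})$, $\mathbf f_i\in\Sigma^X$, whose projection onto any $k$ nodes is a bijection onto $(\Sigma^X)^k$. The codes that we construct have $\Sigma=\mathbb F_q$ and are given by parity-check equations
\begin{equation}\label{eq:pc}
\sum_{j=0}^{n-1}A_{t,j}\mathbf f_j=\mathbf 0,\qquad t\in[0:r),
\end{equation}
with $N\times N$ matrices $A_{t,j}$. Such a code is MDS if any $r$ block columns of $(A_{t,j})$ form a nonsingular matrix.

Write $\mathbf f|_R$ for the restriction of $\mathbf f$ to $R\subseteq X$. The $D$-optimal access property means the following. For every node $i$, every $\theta\in D$ and every set $\mathcal H$ of $k+\theta-1$ other nodes, there are \textit{access sets} $R^j_{i,\theta}\subseteq X$ of size $N/\theta$, $j\in\mathcal H$, such that the data $\mathbf f_j|_{R^j_{i,\theta}}$, $j\in\mathcal H$, determine $\mathbf f_i$. In general the access sets may depend on $\mathcal H$. We call the repair scheme \textit{static} if they do not, and \textit{uniform} if they depend on neither $\mathcal H$ nor $j$. The model of \cite{LLT} is linear and uniform.

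\subsection{Access Systems}
For $L\subseteq X$, let $\Pr(L)=|L|/|X|$.

\begin{Definition}
Let $X$ be a finite nonempty set. Suppose that each node $i$ has a finite set $P_i\subset(0,1)$, its \textit{profile}, and sets $R_i(p)\subseteq X$, $p\in P_i$. A subset of $X$ is \textit{$i$-closed} if it can be formed by unions and intersections from $\emptyset$, $X$ and the sets of the nodes other than $i$. These data form an \textit{access system} of size $|X|$ if, for all $i$ and $p\in P_i$,
\begin{itemize}
\item[C1.] $\Pr(R_i(p))=p$;
\item[C2.] $\Pr(R_i(p)\cap L)\le p\Pr(L)$ for every $i$-closed set $L$.
\end{itemize}
\end{Definition}

Condition C2 is a weak form of negative association \cite{JP}. Let $\lambda(n,P)$ be the least size of an access system with $n$ nodes of profile $P$. A \textit{$D$-system} is an access system in which every profile is $\{1/\theta:\theta\in D\}$. For $D$-systems we write $R_{i,\theta}=R_i(1/\theta)$, and $\lambda_D(n)$ for the least size with $n$ nodes.

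\begin{Property}
Access systems have the following properties.
\begin{itemize}
\item[P1.] One may delete a node, delete one of its sets, or add a node with empty profile.
\item[P2.] Two systems on $X$ and $X'$ with disjoint sets of nodes give a system on $X\times X'$ with all these nodes.
\item[P3.] $\lambda(n,P)=\lambda(n,\{1-p:p\in P\})$.
\item[P4.] If $l$ is a positive integer and all elements of $P$ are multiples of $1/l$, then $\lambda(2,P)\le l$.
\end{itemize}
\end{Property}
\begin{proof}
P1 is clear. For P2, use the sets $R\times X'$ and $X\times R'$. If $i$ belongs to the first system, every slice $\{x:(x,x')\in L\}$ of an $i$-closed set $L$ is $i$-closed, so C2 follows by averaging over $x'$. The second system is treated in the same way.

For P3, complement all the sets. The $i$-closed sets are then complemented too, and $\Pr(R\cap L)-\Pr(R)\Pr(L)$ does not change.

For P4, let $X=[0:l)$. Give one node the first $pl$ points and the other the last $pl$ points, for each $p\in P$. The sets of a node are nested, so C2 reduces to $\max\{0,p+p'-1\}\le pp'$.
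\end{proof}

By P2, $\lambda_D(n+n')\le\lambda_D(n)\lambda_D(n')$. Hence, by Fekete's lemma, the \textit{growth rate} $\kappa=\lim_{n\to\infty}\lambda_D(n)^{1/n}$ exists. Let $F_i(x)$ denote the smallest $i$-closed set containing $x$.

\begin{Lemma}\label{lem:hall}
In a $D$-system, for every node $i$ and $\theta\in D$, there is a map $\phi_{i,\theta}:X\to R_{i,\theta}$ whose fibre over each $x\in R_{i,\theta}$ has size $\theta$, contains $x$, and lies in $F_i(x)$. In particular,
\begin{equation}\label{eq:mono}
\phi_{i,\theta}(y)\in R_{j,\theta'}\ \Longrightarrow\ y\in R_{j,\theta'}\qquad\text{for all } j\ne i,\ \theta'\in D.
\end{equation}
\end{Lemma}
\begin{proof}
Let $R=R_{i,\theta}$. For $B\subseteq R$, the set $L=\bigcup_{x\in B}F_i(x)$ is $i$-closed, so C2 gives
$$|L\setminus R|\ge(\theta-1)|L\cap R|\ge(\theta-1)|B|.$$
By Hall's theorem, the sets $F_i(x)\setminus R$, $x\in R$, have pairwise disjoint subsets of size $\theta-1$. By C1 these subsets cover $X\setminus R$. Map $x$ and the subset chosen for $x$ to $x$.
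\end{proof}

\subsection{Notations}
Besides $\delta$, $\beta$ and $\kappa$, we use
$$\tau=\left\lceil\frac n{\delta_0}\right\rceil,\qquad\sigma=1+\sum_{\theta\in D}(\theta-1).$$
We assume $k\ge2$ throughout. Since $r\ge3$ and $n>\delta_0$, we have $n\ge5$ and $\tau\ge2$. Standard basis vectors are denoted by $\mathbf e_y$, and $0^0=1$.

\section{A Generic Construction Method}
In this section, we show that every $D$-system is the family of access sets of a linear MDS array code. If the system is a product of small ones, then a small field suffices.

\subsection{The Parity-check Matrices}
Partition $[0:n)$ into groups $\mathcal J_0,\ldots,\mathcal J_{\mu-1}$ of at most $g$ nodes. Suppose that the nodes of $\mathcal J_a$ carry a $D$-system on a set $X_a$ with $|X_a|\le M$, and fix the maps of Lemma \ref{lem:hall}. Let $X=X_0\times\cdots\times X_{\mu-1}$ and $q\ge\sigma n$.

\textbf{\textit{Step 1: Choose the scalars.}} Reserve $\sigma$ elements of $\mathbb F_q$ for each node, disjointly for different nodes. For $j\in\mathcal J_a$, choose a map $\zeta_j$ from $X_a$ to the elements reserved for $j$ that is injective on every fibre of every $\phi_{j,\theta}$, $\theta\in D$. A greedy choice works, because a point shares a fibre with at most $\sigma-1$ other points.

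\textbf{\textit{Step 2: Couple the symbols along the fibres.}} For $j\in\mathcal J_a$ and $y\in X_a$, let
$$\mathbf u_{j,y}=\mathbf e_y+\sum_{\theta\in D:\ y\notin R_{j,\theta}}\gamma_{j,\theta}\,\mathbf e_{\phi_{j,\theta}(y)}\in\mathbb F_q^{X_a},$$
where the coefficients $\gamma_{j,\theta}\in\mathbb F_q$ will be chosen below. Let $B_{t,j}$ be the square matrix whose column $y$ is $\zeta_j(y)^t\mathbf u_{j,y}$. The code is defined by \eqref{eq:pc} with
\begin{equation}\label{eq:A}
A_{t,j}=I\otimes\cdots\otimes I\otimes B_{t,j}\otimes I\otimes\cdots\otimes I,
\end{equation}
where $B_{t,j}$ acts on the factor $\mathbb F_q^{X_a}$. These matrices generalize the ones used for a single repair degree in \cite{VBK,LWHY}. By \eqref{eq:mono}, for distinct $i,j\in\mathcal J_a$,
\begin{equation}\label{eq:align}
\mathbf u_{j,y}|_{R_{i,\theta}}=\mathbf 0\qquad\text{whenever } y\notin R_{i,\theta}.
\end{equation}

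\subsection{The Choice of Coefficients}
Let $V$ be a vector space over $\mathbb F_q$ with a fixed basis. A list of pairs $(\zeta,\mathbf u)\in\mathbb F_q\times V$ is \textit{$s$-regular} if the vectors $(\mathbf u,\zeta\mathbf u,\ldots,\zeta^{s-1}\mathbf u)$ form a basis of $V^s$. The empty list is $0$-regular.

The \textit{product} of lists $\mathcal L$ in $V$ and $\mathcal L'$ in $V'$ is the list in $V\otimes V'$ of all pairs $(\zeta,\mathbf u\otimes\mathbf e')$ and $(\zeta',\mathbf e\otimes\mathbf u')$. Here $(\zeta,\mathbf u)\in\mathcal L$, $(\zeta',\mathbf u')\in\mathcal L'$, and $\mathbf e,\mathbf e'$ run over the bases of $V,V'$. The next lemma is a general form of the reduction from global to local constraints of Li, Wang, Hu and Ye \cite{LWHY}. It is proved in Appendix \ref{app:tensor}.

\begin{Lemma}\label{lem:tensor}
If an $s$-regular list and an $s'$-regular list have no scalar in common, then their product is $(s+s')$-regular.
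\end{Lemma}

We require two conditions in each group $\mathcal J_a$.
\begin{itemize}
\item[L1.] For every $\mathcal E\subseteq\mathcal J_a$, the pairs $(\zeta_j(y),\mathbf u_{j,y})$, $j\in\mathcal E$, $y\in X_a$, form an $|\mathcal E|$-regular list in $\mathbb F_q^{X_a}$.
\item[L2.] For all $i\in\mathcal J_a$, $\theta\in D$ and $\mathcal E\subseteq\mathcal J_a\setminus\{i\}$, and with $R=R_{i,\theta}$, the pairs
$$(\zeta_i(y),\mathbf u_{i,y}|_R),\ y\in X_a,\qquad\text{and}\qquad(\zeta_j(y),\mathbf u_{j,y}|_R),\ j\in\mathcal E,\ y\in R,$$
form a $(\theta+|\mathcal E|)$-regular list in $\mathbb F_q^R$.
\end{itemize}

\begin{Lemma}\label{lem:local}
If $q>gm2^gM$, then the coefficients can be chosen so that L1 and L2 hold.
\end{Lemma}
\begin{proof}
Fix a group. Each instance of L1 or L2 says that a determinant, which is a polynomial in the $\gamma_{j,\theta}$, does not vanish. We first show that these polynomials are nonzero.

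For L1, set all coefficients to $0$. The matrix splits into Vandermonde blocks, one for each $x\in X_a$, with the distinct scalars $\zeta_j(x)$, $j\in\mathcal E$.

For L2, set $\gamma_{i,\theta}=1$ and all other coefficients to $0$. Then $\mathbf u_{i,y}|_R=\mathbf e_{\phi_{i,\theta}(y)}$ for all $y\in X_a$. The matrix splits into Vandermonde blocks, one for each $x\in R$, with scalars $\zeta_i(y)$, $y\in\phi_{i,\theta}^{-1}(x)$, and $\zeta_j(x)$, $j\in\mathcal E$. These are distinct by Step 1.

The variable $\gamma_{j,\theta}$ occurs in at most $M$ columns of each matrix, with degree at most one in each entry. There are at most $2^g+gm2^{g-1}\le gm2^g$ determinants. Their product is therefore a nonzero polynomial of degree less than $q$ in each variable, so it takes a nonzero value over $\mathbb F_q$.
\end{proof}

\subsection{MDS and Repair Properties}
\begin{Theorem}\label{thm:code}
If $q\ge\sigma n$ and $q>gm2^gM$, then \eqref{eq:A}, with the coefficients of Lemma \ref{lem:local}, defines an $(n,k)$ MDS array code over $\mathbb F_q$ with $N=\prod_a|X_a|$. It has the $D$-optimal access property with a uniform repair scheme.
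\end{Theorem}
\begin{proof}
Let $\mathcal E$ be a set of $r$ nodes. Take the product over all $a$ of the lists in L1 for $\mathcal E\cap\mathcal J_a$. The columns of $(A_{t,j})_{t\in[0:r),j\in\mathcal E}$ are the vectors $(\mathbf u,\zeta\mathbf u,\ldots,\zeta^{r-1}\mathbf u)$ of this product. Different groups use different scalars, so the product is $r$-regular by repeated use of Lemma \ref{lem:tensor}. Thus the code is MDS.

Now let node $i\in\mathcal J_a$ fail, let $\theta\in D$, and let $\mathcal E$ be the set of the $r-\theta$ surviving nodes that are not helpers. Put $\widehat R=\{x\in X:x_a\in R_{i,\theta}\}$, a set of size $N/\theta$. For each $t$, keep the rows of \eqref{eq:pc} indexed by $\widehat R$. For $j\ne i$, these rows involve $\mathbf f_j$ only through $\mathbf f_j|_{\widehat R}$. This follows from \eqref{eq:align} if $j\in\mathcal J_a$, and from \eqref{eq:A} otherwise.

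Read $\mathbf f_j|_{\widehat R}$ at each helper $j$. The remaining unknowns are $\mathbf f_i$ and $\mathbf f_j|_{\widehat R}$, $j\in\mathcal E$. Their columns come from the product of the list in L2 for $\mathcal E\cap\mathcal J_a$ and the lists in L1 for $\mathcal E\cap\mathcal J_b$, $b\ne a$. Since $\theta+|\mathcal E|=r$, this product is $r$-regular by Lemma \ref{lem:tensor}. Hence $\mathbf f_i$ is determined.
\end{proof}

\begin{Remark}\label{rem:field}
With a single group, Theorem \ref{thm:code} gives $N=\lambda_D(n)$. With groups and systems of bounded size, every field with $q\ge\sigma n$ works for large $n$, and the coefficients are found by a search of bounded size in each group. Also, a code over $\mathbb F_{q^b}$ is a code over $\mathbb F_q$ with sub-packetization level $bN$ and the same MDS and access properties.
\end{Remark}

\section{Access Systems by Recursively Splitting Nodes}
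In this section, we construct small $D$-systems. One may picture a point of $X$ as the outcome of a tournament among the nodes, and $R_i(p)$ as the event that node $i$ finishes in the top fraction $p$. Negative dependence in knockout tournaments has been studied for its own sake in \cite{MR,SZH}.

\subsection{The Splitting Step}
In the next lemma, $c$ new nodes play one match. The winner continues in the role of node $a$ and, if $c=2$, the loser continues in the role of node $b$.

\begin{Lemma}\label{lem:split}
Let $a,b$ be distinct nodes of an access system on $X$, and let $c\ge2$ be an integer. Suppose that $c=2$ or $P_b=\emptyset$. Then there is an access system of size $c|X|$ in which $a$ and $b$ are replaced by $c$ nodes of profile
$$\{p/c:p\in P_a\cup\{1\}\}\cup\{(1+p)/2:p\in P_b\},$$
and all other nodes keep their profiles.
\end{Lemma}
\begin{proof}
Use the ground set $X\times[0:c)$, and put $R_a(1)=X$. An old node $j\ne a,b$ receives the sets $R_j(p)\times[0:c)$. The new node $u\in[0:c)$ receives the sets
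$$R_a(p)\times\{u\},\ p\in P_a\cup\{1\},\qquad\text{and}\qquad(X\times\{u\})\cup(R_b(p)\times\{1-u\}),\ p\in P_b.$$
C1 is clear. For $L\subseteq X\times[0:c)$, let $L_v=\{x:(x,v)\in L\}$. If $L$ is $j$-closed for an old node $j$, then every $L_v$ is $j$-closed in the original system. So C2 for $j$ follows by averaging.

Let $L$ be $u$-closed for a new node $u$. Then $L_u\subseteq L_v$ for all $v$, the set $L_u$ is $a$-closed, and for $c=2$ the set $L_{1-u}$ is $b$-closed. Indeed, these three statements hold for each set of a node other than $u$, and they are preserved by unions and intersections. For a set of the first kind we get
$$\Pr\big((R_a(p)\times\{u\})\cap L\big)=\frac1c\Pr(R_a(p)\cap L_u)\le\frac pc\Pr(L_u)\le\frac pc\Pr(L).$$
For a set $R$ of the second kind we have $c=2$ and
$$\Pr(L\setminus R)=\frac12\Pr(L_{1-u}\setminus R_b(p))\ge\frac{1-p}2\Pr(L_{1-u})\ge\frac{1-p}2\Pr(L),$$
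which is C2.
\end{proof}

Apply the lemma to each node in turn, each time with a new node $b$ of empty profile. Together with P1, this gives
\begin{equation}\label{eq:rec}
\lambda(n,P)\le c^{\lceil n/c\rceil}\,\lambda\big(\lceil n/c\rceil,(cP)\setminus\{1\}\big)\qquad\text{if }P\subset(0,1/c].
\end{equation}
In particular,
\begin{equation}\label{eq:first}
\lambda_D(n)\le\delta_0^\tau\,\lambda(\tau,P^*),\qquad P^*=\{\delta_0/\delta_z:z\in[1:m)\}.
\end{equation}

\begin{Theorem}\label{thm:simple}
There are $(n,k)$ MDS array codes with the $D$-optimal access property, a uniform repair scheme, and
\begin{itemize}
\item[(i)] $N=\delta_0^\tau(\delta/\delta_0)^{\lceil\tau/2\rceil}$, for every $D$;
\item[(ii)] $N=\prod_{z=0}^{m-1}(\delta_z/\delta_{z-1})^{\lceil n/\delta_z\rceil}$, if $D$ is a divisor chain.
\end{itemize}
They are linear and exist over every $\mathbb F_q$ with $q\ge\max\{\sigma n,q_0\}$, where $q_0$ depends only on $D$.
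\end{Theorem}
\begin{proof}
(i) The elements of $P^*$ are multiples of $\delta_0/\delta$. By P4 and the construction behind \eqref{eq:first}, there is a $D$-system of size $\delta_0\delta$ on up to $2\delta_0$ nodes, and one of size $\delta$ on up to $\delta_0$ nodes. Apply Theorem \ref{thm:code} with $\lfloor\tau/2\rfloor$ groups of the first kind and, if $\tau$ is odd, one of the second.

(ii) Use the construction behind \eqref{eq:rec} with $c=\delta_z/\delta_{z-1}$ for $z=0,\ldots,m-1$, ending with empty profiles on a one-point set. For any $n'$, this gives a $D$-system on $n'$ nodes of size $\prod_z(\delta_z/\delta_{z-1})^{\lceil n'/\delta_z\rceil}$. Apply Theorem \ref{thm:code} with groups of $\delta$ nodes and at most one smaller group.
\end{proof}

\begin{Example}\label{ex}
For $D=\{2,4\}$, the system in (ii) is a knockout tournament with four nodes, three matches and $8$ outcomes. The sets $R_{i,2}$ and $R_{i,4}$ consist of the outcomes in which node $i$ reaches the final and wins the final, respectively. For other small sets, \eqref{eq:rec} and P3 give
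\begin{align*}
\lambda_{\{2,3\}}(6)&\le2^3\lambda(3,\{\tfrac13\})\le24,&
\lambda_{\{2,3,4\}}(12)&\le2^6\lambda_{\{2,3\}}(6)\le1536,\\
\lambda_{\{3,4\}}(12)&\le3^4\lambda(4,\{\tfrac14\})\le324,&
\lambda_{\{4,6\}}(12)&\le4^3\lambda(3,\{\tfrac13\})\le192.
\end{align*}
\end{Example}

\subsection{Arbitrary Sets of Repair Degrees}
We now remove $\delta$ from the base of the exponential. To this end, we locate the points of $P^*$ by repeated bisection, in the manner of the interval algorithm of Han and Hoshi \cite{HH}. Each bisection halves the number of nodes of a given profile. The few nodes left at the end are handled together by the following lemma, which pays for the common denominator only once. It is proved in Appendix \ref{app:round}.

\begin{Lemma}\label{lem:round}
Let $P_0,\ldots,P_{w-1}$ be nonempty profiles consisting of multiples of $1/l$, where $l$ is a positive integer. Suppose that distinct points of each $P_i\cup\{0,1\}$ are at least $\epsilon>0$ apart. Then there is an access system with these profiles and of size $M$, for every multiple $M$ of $l$ with $M\ge4w^2\epsilon^{-2w}$.
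\end{Lemma}

Call an open interval $I=(a2^{-h},(a+1)2^{-h})$, $a\in[0:2^h)$, \textit{active of depth $h$} if it meets $P^*$. Let $w_h$ be the number of such intervals. The following estimates are proved in Appendix \ref{app:count}.

\begin{Lemma}\label{lem:count}
We have $w_h\le\min\{m-1,\,2^h,\,2\sqrt{\delta_02^h}\}$ and $\sum_{h\ge0}w_h2^{-h}\le2+\log_2\min\{m-1,8\delta_0\}$.
\end{Lemma}

\begin{Theorem}\label{thm:general}
Let $W=\min\{m-1,\,2n/\delta_0,\,3\sqrt n\}$. Then
$$\lambda_D(n)\le\delta\,n^{6W}\Big(2\delta_0\sqrt{\min\{m-1,8\delta_0\}}\Big)^\tau.$$
\end{Theorem}
\begin{proof}
Let $H=\lceil\log_2\tau\rceil$ and $\tau_h=\lceil\tau/2^h\rceil$. Then $2^H\le2(\tau-1)<2n/\delta_0\le n$, so $w_h\le W$ for $h\le H$ by Lemma \ref{lem:count}. For an interval $I$ as above, active or not, let $P_I=\{2^hp-a:p\in P^*\cap I\}$. For $h=H,H-1,\ldots,0$, we build a system $\mathcal S_h$ that has $\tau_h$ nodes of profile $P_I$ for each active $I$ of depth $h$.

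The system $\mathcal S_H$ has $w=w_H$ nodes. If $w=0$, take a one-point set. Otherwise, note that the elements of each $P_I$ are multiples of $\delta_0/\delta$, and are also fractions with denominators less than $n$. So Lemma \ref{lem:round} applies with $l=\delta/\delta_0$ and $\epsilon=n^{-2}$. Since $4w^2\le4^w\le n^w$, it gives a system of size $4w^2n^{4w}l\le\delta n^{5W}$.

Suppose that $\mathcal S_{h+1}$ is built. Let $I$ be active of depth $h$, with left and right halves $I'$ and $I''$. Then
$$P_I\subseteq\{p/2:p\in P_{I'}\cup\{1\}\}\cup\{(1+p)/2:p\in P_{I''}\}.$$
For a half that is not active, add $\tau_{h+1}$ nodes with empty profile. Pair the nodes of $I'$ with those of $I''$, and apply Lemma \ref{lem:split} with $c=2$ to each pair. This gives $2\tau_{h+1}\ge\tau_h$ nodes whose profiles contain $P_I$. Doing so for all active $I$ of depth $h$ and using P1, we obtain $\mathcal S_h$. The size is multiplied by $2^{w_h\tau_{h+1}}$.

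The system $\mathcal S_0$ has $\tau$ nodes of profile $P^*$, and
$$\sum_{h<H}w_h\tau_{h+1}\le\frac\tau2\sum_{h\ge0}w_h2^{-h}+HW.$$
The theorem now follows from Lemma \ref{lem:count}, $2^{HW}\le n^W$ and \eqref{eq:first}.
\end{proof}

\section{Lower Bounds and the Main Theorem}
In this section, we show that access systems are also necessary. For linear codes with one repair degree, bounds on intersections of access sets followed by double counting were used in \cite{TWB,BVK}. We extend that approach to several repair degrees, to unions of intersections, and to nonlinear codes.

\subsection{The Access Sets of an Arbitrary Code}
Fix an $(n,k)$ MDS array code with the $D$-optimal access property. To \textit{freeze} a set $\mathcal K$ of $k-1$ nodes means to consider only the codewords with some prescribed contents on $\mathcal K$. By the MDS property, $\mathbf f_a\mapsto\mathbf f_b$ is then a bijection of $\Sigma^X$ for all $a,b\notin\mathcal K$.

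\begin{Lemma}\label{lem:dep}
Let node $i$ be repaired from $\mathcal H$ with access sets $R^j$ of size $N/\theta$. Freeze a $(k-1)$-set $\mathcal K$ with $i\in\mathcal K\subseteq\mathcal H\cup\{i\}$. Then for all $a,b\in\mathcal H\setminus\mathcal K$, the data $\mathbf f_b|_{R^b}$ depend only on $\mathbf f_a|_{R^a}$.
\end{Lemma}
\begin{proof}
First consider the whole code. The accessed data $Z=(\mathbf f_j|_{R^j})_{j\in\mathcal H}$ consist of $N+(k-1)N/\theta$ symbols. They determine the tuple $Z'$ formed by $\mathbf f_i$ and the $\mathbf f_j|_{R^j}$, $j\in(\mathcal K\setminus\{i\})\cup\{a\}$. This tuple has the same number of symbols as $Z$, and it takes all possible values by the MDS property. Hence $Z\mapsto Z'$ is a bijection, and $Z'$ determines $\mathbf f_b|_{R^b}$. Once $\mathcal K$ is frozen, $Z'$ depends only on $\mathbf f_a|_{R^a}$.
\end{proof}

For $i\in[0:k-1)$ and $\theta\in D$, let $R^j_{i,\theta}$ be the access sets for the helper set $[0:k+\theta)\setminus\{i\}$. If the scheme is static, they are defined for all $j\ne i$. An \textit{expression} $L$ is a formula built by unions and intersections from $\emptyset$, $X$ and formal symbols $R_{i,\theta}$, $i\in[0:k-1)$. Let $L^j$ be the set obtained by substituting $R^j_{i,\theta}$ for each $R_{i,\theta}$. We call $L$ \textit{$\theta$-admissible} if the scheme is static, or if every symbol $R_{i',\theta'}$ in $L$ has $\theta'\ge\theta$.

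\begin{Lemma}\label{lem:nec}
Let $i\in[0:k-1)$ and $\theta\in D$. If $L$ is $\theta$-admissible and node $i$ does not occur in $L$, then $\theta\,|L^k\cap R^k_{i,\theta}|\le|L^k|$.
\end{Lemma}
\begin{proof}
We begin with the following claim.

\textbf{Claim:} Let $E$ be a $\theta$-admissible expression. Freeze a $(k-1)$-set $\mathcal K\subset[0:k+\theta)$ that contains all nodes occurring in $E$, and let $a,b\in[0:k+\theta)\setminus\mathcal K$. Then $\mathbf f_b|_{E^b}$ depends only on $\mathbf f_a|_{E^a}$, and $|E^a|=|E^b|$.

For $E=R_{i',\theta'}$, the first assertion is Lemma \ref{lem:dep}. If $\theta'\ge\theta$, we use the helper set fixed above. Otherwise the scheme is static, and we use any helper set of size $k+\theta'-1$ containing $(\mathcal K\setminus\{i'\})\cup\{a,b\}$. The assertion is trivial for $\emptyset$ and $X$, and it passes to unions. It also passes to intersections: a function on $\Sigma^X$ that depends only on the coordinates in $S$, and also only on those in $S'$, depends only on those in $S\cap S'$. Finally, $\mathbf f_b|_{E^b}$ takes all possible values, so $|E^b|\le|E^a|$. Equality follows by symmetry, which proves the claim.

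Now freeze $\mathcal K=[0:k)\setminus\{i\}$. Since node $i$ can be repaired, the map
$$\mathbf f_i\mapsto\big(\mathbf f_b|_{R^b_{i,\theta}}\big)_{b\in[k:k+\theta)}$$
is injective. Both sides have $N$ symbols, so it is surjective. Thus the symbols $\mathbf f_b|_{L^b\cap R^b_{i,\theta}}$, $b\in[k:k+\theta)$, jointly take all possible values. By the claim they depend only on $\mathbf f_i|_{L^i}$. Therefore
$$\sum_{b=k}^{k+\theta-1}|L^b\cap R^b_{i,\theta}|\le|L^i|=|L^k|.$$
By the claim for $E=L\cap R_{i,\theta}$ and $\mathcal K=[0:k-1)$, the $\theta$ terms of the sum are equal.
\end{proof}

\begin{Theorem}\label{thm:lower}
Every $(n,k)$ MDS array code with the $D$-optimal access property satisfies
\begin{itemize}
\item[(i)] $\delta\mid N$ and $N\ge\beta^{k-1}$;
\item[(ii)] $N\ge\lambda_D(k-1)$, if the repair scheme is static;
\item[(iii)] $N\ge\min\{\beta^n,\delta_0^{k-1}\}$, if the repair scheme is uniform.
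\end{itemize}
\end{Theorem}
\begin{proof}
Write $R_{i,\theta}$ for the set $R^k_{i,\theta}$. If the scheme is static, Lemma \ref{lem:nec} says that these sets form a $D$-system on $k-1$ nodes. This proves (ii).

For (i), each $N/\theta$ is an integer, so $\delta\mid N$. Let $\mathcal V\subseteq[0:k-1)$, and let $\theta_i\in D$ for $i\in\mathcal V$. Intersect the sets $R_{i,\theta_i}$ one at a time, in nonincreasing order of $\theta_i$. Lemma \ref{lem:nec} applies at every step and gives
\begin{equation}\label{eq:inter}
\Big|\bigcap_{i\in\mathcal V}R_{i,\theta_i}\Big|\le N\Big/\prod_{i\in\mathcal V}\theta_i.
\end{equation}
For $x\in X$, let $\theta_i(x)$ be the largest $\theta\in D$ with $x\in R_{i,\theta}$, or $1$ if there is none. By \eqref{eq:inter}, $\prod_{i<k-1}\theta_i(x)\le N$ for every $x$. On the other hand,
$$\log\theta_i(x)\ge\sum_{z:\ x\in R_{i,\delta_z}}\log\frac{\delta_z}{\delta_{z-1}},$$
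and by \eqref{eq:beta} the right side has average $\log\beta$ over $x\in X$. Hence $\log N\ge(k-1)\log\beta$.

If the scheme is uniform, the sets $R_{i,\theta}$ are defined for all $n$ nodes, and by relabelling \eqref{eq:inter} holds for any set $\mathcal V$ of at most $k-1$ nodes. The same averaging gives a point $x$ with $\prod_{i<n}\theta_i(x)\ge\beta^n$. If at most $k-1$ factors exceed $1$, then \eqref{eq:inter} gives $N\ge\beta^n$. Otherwise, applying it to $k-1$ such factors gives $N\ge\delta_0^{k-1}$.
\end{proof}

\subsection{The Least Sub-packetization Level}
Let $N^*$ be the least sub-packetization level of an $(n,k)$ MDS array code with the $D$-optimal access property, over all alphabets and all repair schemes. Let $N^*_{\rm st}$ and $N^*_{\rm un}$ be the least values for static and for uniform schemes, so that $N^*\le N^*_{\rm st}\le N^*_{\rm un}$.

\begin{Theorem}\label{thm:main}
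The following statements hold, and all upper bounds are achieved by linear codes.
\begin{itemize}
\item[(i)] For all $n$, $k$ and $D$, we have $N^*_{\rm un}\le\delta\,4^n\,n^{O(\sqrt n)}$. If $k>n/2$, then
$$\log N^*=\Theta\Big(\log\delta+\frac n{\delta_0}\log\delta_0\Big),$$
and the same holds for $N^*_{\rm un}$. All implied constants are absolute.
\item[(ii)] If $D$ is a divisor chain, then $\beta^{k-1}\le N^*\le N^*_{\rm un}\le\delta\beta^n$. If moreover $\delta\mid n$ and $n\ge\delta(r+1)$, then $N^*_{\rm un}=\beta^n$.
\item[(iii)] For every $D$,
$$\lambda_D(k-1)\le N^*_{\rm st}\le N^*_{\rm un}\le\lambda_D(n)\le\lambda_D(r+1)\,\lambda_D(k-1).$$
For fixed $D$ and $r$, it follows that $N^*_{\rm st}=\kappa^{n+o(n)}$, where
$$\beta\le\kappa\le\Big(2\delta_0\sqrt{\min\{m-1,8\delta_0\}}\Big)^{1/\delta_0}\le4.$$
For large $n$, sub-packetization level $\kappa^{n+o(n)}$ is achieved over every field with $q\ge\sigma n$.
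\end{itemize}
\end{Theorem}
\begin{proof}
Theorem \ref{thm:code} gives $N^*_{\rm un}\le\lambda_D(n)$. The base of the power $\tau$ in Theorem \ref{thm:general} is at most $\sqrt{32}\,\delta_0^{3/2}$, which is at most both $4^{\delta_0}$ and $\delta_0^4$.

(i) Since $\tau<n/\delta_0+1$, Theorem \ref{thm:general} gives $\lambda_D(n)\le\delta\,4^nn^{18\sqrt n+4}$. Put $T=\frac n{\delta_0}\log\delta_0$. The same theorem gives
$$\log\lambda_D(n)\le\log\delta+6W\log n+8T.$$
If $\delta_0\ge\sqrt n$, then $W\log n\le\frac{2n}{\delta_0}\log n\le4T$. Otherwise $W\log n\le6\sqrt n\log\sqrt n\le12T$, because $\frac{\log x}x\le2\frac{\log y}y$ for $x\ge y\ge2$. This proves the upper bound. For the lower bound, use Theorem \ref{thm:lower}(i), $\beta\ge\delta_0^{1/\delta_0}$ and $k-1\ge(n-1)/2\ge n/3$.

(ii) The value in Theorem \ref{thm:simple}(ii) is at most $\delta\beta^n$, and it equals $\beta^n$ if $\delta\mid n$. With Theorem \ref{thm:lower}(i), this gives the first statement. Every integer $c\ge2$ satisfies $c\le2^{c-1}$, so
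$$(\delta_z/\delta_{z-1})^{1/\delta_z}\le2^{1/\delta_{z-1}-1/\delta_z},\qquad\text{and hence}\qquad\beta\le2^{1-1/\delta}.$$
For $n\ge\delta(r+1)$ this yields $\beta^n\le2^{k-1}\le\delta_0^{k-1}$. Theorem \ref{thm:lower}(iii) then gives $N^*_{\rm un}\ge\beta^n$.

(iii) The first chain of inequalities follows from Theorem \ref{thm:lower}(ii), Theorem \ref{thm:code} and P2. The bounds on $\kappa$ follow from Theorems \ref{thm:lower}(i) and \ref{thm:general}. For the last statement, let $g$ be the largest integer with $gm2^g\lambda_D(g)<n$. Then $g\to\infty$ and $g\le\log_2n$. Theorem \ref{thm:code} applies to groups of at most $g$ nodes whenever $q\ge\sigma n$, and gives $N=\lambda_D(g)^{\lceil n/g\rceil}=\kappa^{n+o(n)}$.
\end{proof}

\begin{Remark}
Since $\delta\le\mathrm{lcm}(1,\ldots,r)=2^{O(r)}$, part (i) gives $N=2^{O(n)}$ for all $k$ and $D$. The field needed in Theorem \ref{thm:code} then has size $2^{O(n)}$. By Remark \ref{rem:field}, passing to $\mathbb F_2$ costs a factor $O(n)$, so part (i) also holds for binary codes.
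\end{Remark}

\begin{Remark}\label{rem:strict}
The formula $\lambda_D(n)=\beta^n$ fails for every $n$ if $\delta_{m-1}\ne\delta$, for instance if $D=\{2,\ldots,r\}$. Indeed, C2 implies \eqref{eq:inter} for all sets of nodes of a $D$-system. So $|X|\ge\beta^n$, and equality forces $\prod_j\theta_j(x)=|X|$ for every $x$. In that case, let $\theta=\delta_{m-1}$ and $x\in R_{i,\theta}$. Then $|F_i(x)|\le|X|/\prod_{j\ne i}\theta_j(x)=\theta$, so $F_i(x)$ is a fibre of $\phi_{i,\theta}$. The fibres are thus $i$-closed, and they partition $X$. By C1 and C2, each of them meets $R_{i,\theta'}$ in exactly $\theta/\theta'$ points. Hence every $\theta'\in D$ divides $\theta$.
\end{Remark}

\section{Comparisons}
In this section, we compare the new codes with the LLT code. Table \ref{tab} lists the growth rate $\lim N^{1/n}$ for fixed $r$, and the sub-packetization level for $n=24$. The new entries come from Example \ref{ex} and Theorems \ref{thm:code} and \ref{thm:main}.

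\begin{table}[htbp]
\centering
\caption{Growth rates and sub-packetization levels of codes with the $D$-optimal access property}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&\multicolumn{3}{c|}{Growth rate}&\multicolumn{2}{c|}{$N$ for $n=24$}\\
\cline{2-6}
$D$&LLT code&New code&Lower bound $\beta$&LLT code&New code\\
\hline\hline
$\{2,3\}$&2.449&1.698&1.619&$6^{12}\approx2.2\times10^9$&$331\,776$\\
$\{2,4\}$&2&1.682&1.682&$4^{12}\approx1.7\times10^7$&$262\,144$\\
$\{2,3,4\}$&3.464&1.843&1.740&$12^{12}\approx8.9\times10^{12}$&$2\,359\,296$\\
$\{3,4\}$&2.289&1.619&1.550&$12^8\approx4.3\times10^8$&$104\,976$\\
$\{4,6\}$&1.861&1.550&1.513&$12^6\approx3.0\times10^6$&$36\,864$\\
\hline
$\{2,4,\ldots,2^m\}$&$2^{m/2}$&$2^{1-2^{-m}}$&$2^{1-2^{-m}}$&--&--\\
$\{2,\ldots,r\}$, $r\to\infty$&$e^{(1+o(1))r/2}$&$\le4$&$\approx2.2$&--&--\\
\hline
\end{tabular}
\end{table}

\begin{itemize}
\item The LLT code always has $N\ge\delta^\tau$. The transformation of \cite{LLT} multiplies $N$ by at least $(\delta/\delta_0)^\tau$, so it would not go below $\delta^\tau$ with the optimal access code of \cite{LWHY} as base code either. Theorem \ref{thm:simple}(i) already improves on $\delta^\tau$ by the factor $(\delta/\delta_0)^{\lfloor\tau/2\rfloor}\ge2$, with no restriction on $\delta_0$.
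\item The growth rate of the LLT code is unbounded as repair degrees are added, whereas $\kappa\le4$ for every $D$.
\item Additional repair degrees do have an exponential cost. The degrees $\theta=2$ and $\theta=4$ can each be supported with $N=2^{n/2}$ when $4\mid n$, but together they require $N\ge2^{3(k-1)/4}$. For $(n,k)=(24,20)$ and $D=\{2,4\}$, the value $262\,144$ is exactly optimal among uniform schemes.
\item The LLT code needs a smaller field, of size about $3n$ to $6n$, and its coefficients are given by formulas. For fixed $D$ and large $n$, the quadratic extension of that field has more than $\sigma n$ elements. By Remark \ref{rem:field}, our codes with linear field size then exist over the field of the LLT code at the cost of a factor $2$ in $N$.
\end{itemize}

\section{Conclusion}
We related MDS array codes with the $D$-optimal access property to negatively dependent set systems, in both directions. This determines the logarithm of the least sub-packetization level up to an absolute constant factor for all high-rate parameters. It gives the exact growth rate $\beta$ for divisor chains, and it identifies the growth rate for static schemes as the combinatorial constant $\kappa$ for every $D$.

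Two questions remain open when $D$ is not a divisor chain. The first is the value of $\kappa$. For $D=\{2,3\}$ we have $18\le\kappa^6\le24$, and Remark \ref{rem:strict} does not exclude $\kappa=\beta$. The second is whether schemes that are not static can have a smaller growth rate. Our lower bounds also do not apply to codes that are required to have only optimal repair bandwidth.

\appendices
\section{Proof of Lemma \ref{lem:tensor}}\label{app:tensor}
Let the lists be $(\zeta_a,\mathbf u_a)_a$ in $V$ and $(\eta_b,\mathbf u'_b)_b$ in $V'$. We first find a polynomial $Q(z)=\sum_{h=0}^sQ_hz^h$, whose coefficients are linear maps of $V$, such that $Q(\zeta_a)\mathbf u_a=\mathbf 0$ for all $a$ and $Q(\eta_b)$ is invertible for all $b$.

Set $Q_s=I$, which suffices if $s=0$. If $s\ge1$, regularity gives a linear map $(Q_0,\ldots,Q_{s-1}):V^s\to V$ that sends each basis vector $(\zeta_a^h\mathbf u_a)_{h<s}$ to $-\zeta_a^s\mathbf u_a$. Then $Q(\zeta_a)\mathbf u_a=\mathbf 0$. Consider the companion map
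$$(\mathbf v_0,\ldots,\mathbf v_{s-1})\mapsto\Big(\mathbf v_1,\ldots,\mathbf v_{s-1},-\sum_{h<s}Q_h\mathbf v_h\Big).$$
If $Q(z)\mathbf v=\mathbf 0$ with $\mathbf v\ne\mathbf 0$, then $(z^h\mathbf v)_{h<s}$ is an eigenvector with eigenvalue $z$. In particular, the map has a basis of eigenvectors with eigenvalues $\zeta_a$, so no $\eta_b$ is an eigenvalue. Hence each $Q(\eta_b)$ is invertible.

The product list has $(s+s')\dim V\dim V'$ members, so it is enough to prove linear independence. A linear relation has the form
$$\sum_a\zeta_a^t\,\mathbf u_a\otimes\mathbf c_a+\sum_b\eta_b^t\,\mathbf c'_b\otimes\mathbf u'_b=\mathbf 0,\qquad 0\le t<s+s',$$
with $\mathbf c_a\in V'$ and $\mathbf c'_b\in V$. For $t<s'$, apply $Q_h\otimes I$ to equation $t+h$ and sum over $0\le h\le s$. This gives
$$\sum_b\eta_b^t\,\big(Q(\eta_b)\mathbf c'_b\big)\otimes\mathbf u'_b=\mathbf 0,\qquad 0\le t<s'.$$
The second list is $s'$-regular, so $Q(\eta_b)\mathbf c'_b=\mathbf 0$ and hence $\mathbf c'_b=\mathbf 0$ for all $b$. The equations with $t<s$ and the regularity of the first list then give $\mathbf c_a=\mathbf 0$ for all $a$. \hfill$\square$

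\section{Proof of Lemma \ref{lem:round}}\label{app:round}
We take a probability measure that satisfies C2 with a margin and then round it. Cut the $i$-th side of the cube $(0,1]^w$ at the points of $P_i$ into intervals of the form $(a,b]$. This divides the cube into at most $\epsilon^{-w}$ cells. Note that $\epsilon\le1/2$. Let $\pi$ be the measure with the Farlie--Gumbel--Morgenstern density
$$1-w^{-2}\sum_{i<j}(1-2v_i)(1-2v_j).$$
This density is positive, and all its one-dimensional marginals are uniform.

Let $G_i(p)=\{v:v_i\le p\}$ for $p\in P_i$. Let $L$ be formed by unions and intersections from the sets $G_j(p')$, $j\ne i$. Then $L$ is a union of cells, and membership in $L$ does not depend on $v_i$. Integrating over $v_i$ first, we get
\begin{equation}\label{eq:cov}
\pi(G_i(p)\cap L)-p\,\pi(L)=-\frac{p(1-p)}{w^2}\sum_{j\ne i}\int_L(1-2v_j)\,dv.
\end{equation}
A line in direction $j$ meets $L$ in an interval $(0,b]$, possibly empty, over which $1-2v_j$ has integral $b(1-b)\ge0$. So every term of the sum is nonnegative.

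Suppose that $L$ is neither empty nor the whole cube. Then there are two cells, adjacent in some direction $j\ne i$, of which exactly one lies in $L$. The lines in direction $j$ through these cells have $\epsilon\le b\le1-\epsilon$, and this remains true if $v_i$ is changed arbitrarily. These lines form a set of $(w-1)$-dimensional measure at least $\epsilon^{w-2}$. Both $b(1-b)$ and $p(1-p)$ are at least $\epsilon/2$. Therefore \eqref{eq:cov} is at most $-\epsilon^w/(4w^2)$.

Place $\lfloor M\pi(\omega)\rfloor$ points in each cell $\omega$. This uses $M-K$ points, where $K<\epsilon^{-w}$. Fix $i$. For each interval $J$ of the $i$-th side, $M|J|$ is an integer, and at most $M|J|$ of the placed points have $v_i\in J$. The shortfalls sum to $K$. We can thus choose the $i$-th coordinates of $K$ further points so as to remove all these shortfalls, and we do so separately for each $i$.

Let $X$ consist of the resulting $M$ points, counted with multiplicity, and let $R_i(p)$ consist of those in $G_i(p)$. Then C1 holds, and so does C2 for $\emptyset$ and $X$. On unions of cells, the uniform measure on $X$ equals $\pi-\nu+\nu'$, where $\nu$ and $\nu'$ are nonnegative measures of mass $K/M$. The left side of \eqref{eq:cov} is the integral of a function that is constant on cells and has values in $[-p,1-p]$. Replacing $\pi$ by the uniform measure on $X$ therefore changes it by at most $K/M\le\epsilon^w/(4w^2)$. This proves C2 for all other $i$-closed sets. \hfill$\square$

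\section{Proof of Lemma \ref{lem:count}}\label{app:count}
Clearly $w_h\le\min\{m-1,2^h\}$. Suppose that $2^h\ge\delta_0$, and put $Q=\delta_02^h$ and $y=\lfloor\sqrt Q\rfloor\ge\delta_0$. At most $y-\delta_0$ points $\delta_0/\delta_z$ of $P^*$ have $\delta_z\le y$. The others lie in $(0,\delta_0/(y+1)]$, which meets $\lceil Q/(y+1)\rceil$ intervals of depth $h$. If $Q\le y(y+1)$, this gives $w_h\le2y-\delta_0$. Otherwise it gives $w_h\le2y+1-\delta_0$, and then $Q>(y+\frac12)^2$. In both cases,
\begin{equation}\label{eq:wh}
w_h\le2\sqrt{\delta_02^h}-\delta_0\qquad\text{for }2^h\ge\delta_0.
\end{equation}
For $2^h<\delta_0$ we have $w_h\le2^h\le\sqrt{\delta_02^h}$. This proves the first assertion.

For the second, we bound the terms with $h<h_0$ by $1$ and sum the others as geometric series. First take the integer $h_0=\log_2(m-1)+t$ with $t\in[0,1)$. Then
$$\sum_hw_h2^{-h}\le\log_2(m-1)+t+2^{1-t}\le\log_2(m-1)+2,$$
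by the convexity of $t+2^{1-t}$. Next take the integer $h_0=\log_2\delta_0+t$ with $t\in[1,2)$. By \eqref{eq:wh},
$$\sum_hw_h2^{-h}\le\log_2\delta_0+f(t),\qquad f(t)=t+(4+2\sqrt2)2^{-t/2}-2^{1-t}.$$
The function $f$ is convex on $[1,2]$, with $f(1)=2+2\sqrt2<5$ and $f(2)=\frac72+\sqrt2<5$. So the sum is at most $\log_2\delta_0+5=2+\log_2(8\delta_0)$. \hfill$\square$

\end{document}
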